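\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\X{\mathbb{X}}
\def\LL{\mathbb{L}}
\def\N{\mathcal{N}}
\def\m{\mathfrak{m}}
\def\s{\mathfrak{s}}
\def\t{\mathfrak{t}}
\def\RU{\mathcal{R}_U}
\def\RV{\mathcal{R}_V}
\def\CZhat{\widehat{\mathcal{C}}_\Z}
\def\CZ{\mathcal{C}_\Z}
\DeclareMathOperator{\CFK}{CFK}
\DeclareMathOperator{\CFL}{CFL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\PD}{PD}

\title{On the geography of knot Floer complexes in homology concordance}
\author{Claude}
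\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai, Hom, Stoffregen and Truong associate to a knot in an integer homology sphere a standard complex, which is invariant under homology concordance. We determine which standard complexes occur: they are exactly the symmetric ones that lift to $\F[U,V]$. Over $\F[U,V]$ itself, we realize every symmetric local equivalence class that is represented by the chain complex of a bifiltered homotopy sphere. As an application, we find all relations among the concordance homomorphisms $\varphi_{i,j}$.
\end{abstract}

\maketitle

\section{Introduction}

Two knots in integer homology spheres are homology concordant if they cobound a smooth annulus in a homology cobordism. Restricting to homology spheres that bound homology balls, one obtains a group $\CZhat$, in which the knots in $S^3$ form a subgroup $\CZ$. Levine \cite{Lev} proved that $\CZhat/\CZ$ is nontrivial, and Hom--Levine--Lidman \cite{HLL} proved that it is infinitely generated. Dai--Hom--Stoffregen--Truong \cite{DHST2} found a $\Z^\infty$-summand, using examples of Zhou \cite{Zho1}. Zhou \cite{Zho3} then found such summands generated by knots in the boundary of a single contractible manifold.

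The last two results rest on a classification. Let $\F=\Z/2$ and $R=\F[U,V]$, with $\gr U=(-2,0)$ and $\gr V=(0,-2)$, and put $R^\infty=R[U^{-1},V^{-1}]$. A \emph{knotlike complex} is a finitely generated free bigraded complex $C$ over $R$ with $H_*(C\otimes R^\infty)\cong R^\infty$. We normalize it so that the free parts of $H_*(V^{-1}C)$ and $H_*(U^{-1}C)$ are generated in first and second grading zero, respectively. A grading-preserving chain map is \emph{local} if it is a quasi-isomorphism over $R^\infty$. Two complexes are \emph{locally equivalent} if there are local maps in both directions. The local equivalence class of the knot Floer complex $\CFK(Y,K)$ depends only on the class of $(Y,K)$ in $\CZhat$. After a change of rings $R\to\X$, every knotlike complex is locally equivalent to a unique \emph{standard complex}, which is encoded by a finite sequence of pairs of integers \cite{DHST2}.

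This leaves the question of which standard complexes come from knots. For knots in $S^3$ it was raised by Hedden--Watson \cite[Question 6.3]{HW} and in \cite{DHST1}. For knots in homology spheres, the known examples are particular families, computed from the surgery formulas of \cite{HL,Zho2}. There are two evident constraints. The standard complex of a knot is \emph{symmetric}, that is, isomorphic to the complex obtained by exchanging $U$ and $V$. It also \emph{lifts to $R$}, that is, it is locally equivalent to $C\otimes\X$ for some knotlike complex $C$. We show that there are no others.

\begin{theorem}\label{thm:main}
A standard complex is locally equivalent to $\CFK(Y,K)\otimes\X$ for some $(Y,K)\in\CZhat$ if and only if it is symmetric and lifts to $R$.
\end{theorem}

Thus the image of $\CZhat$ in the local equivalence group of \cite{DHST2} has a purely algebraic description. Among the standard complexes over $\F[U,V]/(UV)$, those that lift to $R$ were determined by Popovi\'c \cite{Pop}. By Theorem \ref{thm:main}, each symmetric complex in his classification belongs to a knot in a homology sphere.

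Theorem \ref{thm:main} follows from two results, one topological and one algebraic. Both concern the following class of complexes.

\begin{definition}\label{def:cell}
Let $E$ be a finite based CW complex homotopy equivalent to $S^k$. Give each cell $e$ other than the basepoint a \emph{weight} $(f(e),g(e))\in\Z^2$, in such a way that $e$ is attached to cells of weight at most $(f(e),g(e))$. Let $C(E)$ be the free $R$-module on these cells, with
\begin{align*}
\gr e&=(\dim e-k-2f(e),\ \dim e-k-2g(e)),\\
\partial e&=\sum_{e'}[e:e']\,U^{f(e)-f(e')}V^{g(e)-g(e')}e'.
\end{align*}
A knotlike complex of the form $C(E)$ is called \emph{cellular}.
\end{definition}

For example, a staircase is cellular, with $E$ the union of a path and a disjoint basepoint. Write $\overline{C}$ for the complex obtained from $C$ by exchanging $U$ and $V$. The first result holds over the full ring $R$.

\begin{theorem}\label{thm:cell}
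If a cellular complex $D$ is locally equivalent to $\overline D$, then it is locally equivalent to $\CFK(Y,K)$ for some $(Y,K)\in\CZhat$.
\end{theorem}

\begin{theorem}\label{thm:alg}
If a symmetric standard complex lifts to $R$, then it is locally equivalent to $D\otimes\X$ for a cellular complex $D$ with $D\cong\overline D$.
\end{theorem}

To prove Theorem \ref{thm:cell}, we think of the Floer complex of an $n$-component link as living on the cube $[0,1]^n$, whose faces correspond to localizations. We show that adding one unknot to the link has the effect of deleting a chosen vertex of the cube. Repeating this, we carve out of the cube a space that models $D$. The resulting complex lies in one Alexander grading of a link, hence in one spin$^c$ structure of a large surgery. A further surgery, whose lattice has almost no short vectors, produces a homology sphere in which only this spin$^c$ structure matters. Viewing a Floer complex as a weighted cube complex is the idea of lattice homology \cite{Nem,OSS,BLZ}. Our links are not plumbed, however, and we never compute their complexes. We only construct local maps in both directions.

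\begin{remark}
The manifold $Y$ depends on the complex. We do not know whether it can be chosen to bound a contractible manifold, as in \cite{Zho3}, and we do not settle the original question for $Y=S^3$. Over $R$, we make no claim about classes that contain no cellular complex.
\end{remark}

\subsection{The homomorphisms $\varphi_{i,j}$}
Counting arrows in the standard complex gives homomorphisms $\varphi_{i,j}\colon\CZhat\to\Z$, defined for $j\geq1$ and $i\in\Z$, and for $j=0$ and $i\geq1$. Those with $j\geq1$ vanish on $\CZ$ \cite{DHST2}. The homomorphisms $\varphi_{n,n-1}$ are treated in \cite{DHST2}, those with $i>j$ in \cite{Zho2}, and a family with $0<i<j$ in \cite{Zho3}. We can now describe all of them.

\begin{theorem}\label{thm:phi}
The homomorphism $\varphi_{i,1}$ is zero for every $i\leq0$. The remaining $\varphi_{i,j}$ together define a surjection $\CZhat\to\bigoplus_{(i,j)}\Z$.
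\end{theorem}

In particular, $\varphi_{i,j}$ is nontrivial on $\CZhat/\CZ$ for all $j\geq2$, including when $i$ is negative.

\subsection*{Organization}
In Section \ref{sec:links} we find the dual of any cellular complex inside a link Floer complex. In Section \ref{sec:surgery} we pass from links to homology spheres and prove Theorem \ref{thm:cell}. In Section \ref{sec:standard} we prove Theorems \ref{thm:alg}, \ref{thm:main} and \ref{thm:phi}.

\section{Cellular complexes in link Floer homology}\label{sec:links}

Throughout, complexes are graded, maps are taken in the derived category, and tensor products are derived. For a complex $M$ over a polynomial ring, let $M^\infty$ be the result of inverting all the variables, and let $M^+$ be the cone of $M\to M^\infty$. A grading-preserving map is local if it is a quasi-isomorphism on $M^\infty$. We write $M\approx M'$ if $M$ is locally equivalent to a grading shift of $M'$. We will use the $R$-modules
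\[
\m=(U,V)\subset R,\qquad \N=U^{-1}R+V^{-1}R\subset R^\infty .
\]
Note that $\N$ is the cone of $R\to U^{-1}R\oplus V^{-1}R$. A subscript on $R$, $\m$ or $\N$ indicates that we use the variables of a particular link component.

\subsection{Preliminaries on link Floer complexes}
For an oriented link $\LL\subset S^3$, the complex $\CFL(\LL)$ is finitely generated and free over the polynomial ring with variables $U_i,V_i$ for each component $L_i$ \cite{OSlinks,Zem19a}. It carries a Maslov grading $\gr_w$ and Alexander gradings $A_i\in\Z+\frac12\sum_{j\neq i}\lk(L_i,L_j)$. The variable $U_i$ lowers $\gr_w$ by two and $A_i$ by one, and $V_i$ raises $A_i$ by one. We normalize $\gr_w$ so that the homology with all $V_i=1$ is generated in degree zero. We use the following standard facts.

\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The actions of the products $U_iV_i$ are homotopic. The homology of $\CFL(\LL)^\infty$ has rank one in each multigrading with $\gr_w$ even, and is zero otherwise.
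\item\label{L2} Inverting $V_i$ and fixing $A_i$ gives $\CFL(\LL\setminus L_i)$, graded by $\gr_w$ and $A_j-\frac12\lk(L_i,L_j)$. Inverting $U_i$ instead gives the same complex, graded by $\gr_w-2A_i+\sum_{j\ne i}\lk(L_i,L_j)$ and $A_j+\frac12\lk(L_i,L_j)$.
\item\label{L3} Connected sum corresponds to tensor product over the variables of the common component. Reversing $L_i$ exchanges $U_i$ with $V_i$ and regrades the complex. There is a conjugation symmetry exchanging every $U_i$ with $V_i$, negating every $A_i$, and exchanging $\gr_w$ with $\gr_w-2\sum A_i$.
\item\label{L4} If $L_i$ bounds a disk that meets the other components in $p$ points, then $\CFL(\LL)$ has a model whose generators satisfy $|A_i|\leq p/2$ \cite{OSnorm}.
\item\label{L5} Let $\mathcal A$ be the quotient of the polynomial ring by the relations $U_iV_i=U_jV_j$. Up to shift, the complex of an unlink is $\mathcal A$, and those of the two Hopf links are the ideals $(V_1,U_2)$ and $(V_1,V_2)$ of $\mathcal A$; see \cite{BLZ}. The complex of $T_{2,2r+1}$ is $\m^r$. That of $T_{p,p+1}$ is the ideal generated by the monomials $U^{i(i+1)/2}V^{(p-i)(p-i-1)/2}$ with $0\leq i<p$ \cite{OSlens}.
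\end{enumerate}

Our main links have a distinguished component $K$, whose variables are $U$ and $V$. If $s$ assigns an Alexander grading to each of the other components, we write $M_s$ for the corresponding summand of $M$. It is a complex over $R$, bigraded by $(\gr_w,\gr_w-2A_K)$.

\begin{lemma}\label{le:torus}
Let $T$ be a finitely generated free complex over $R$ with $T\approx(M\otimes\N_i)_s$. Then the same holds with $\N$ replaced by $\CFK(T_{2r,2r+1})$, for all large $r$.
\end{lemma}
\begin{proof}
After division by $(UV)^{r(r+1)/2}$, the ideal in \ref{L5} lies between $U^{-r}R+V^{-r}R$ and $\N$. The modules $U^{-r}R+V^{-r}R$ exhaust $\N$, so a map out of $T$ factors through one of them.
\end{proof}

\begin{lemma}\label{le:fusion}
Suppose that $\LL_2$ is obtained from $\LL_1$ by an oriented band joining two different components $L_a$ and $L_b$. Then there is a chain map $\CFL(\LL_1)\to\CFL(\LL_2)$, linear over the ring map that sets $U_a=U_b$ and $V_a=V_b$, which is nonzero on localized homology. It preserves $\gr_w$ and the Alexander gradings, where the new component is graded by $A_a+A_b$.
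\end{lemma}
\begin{proof}
Decorate the pair of pants by dividing it into two hexagons, and take the link cobordism map of \cite{Zem19a}. The claims about gradings follow from the grading change formulas of \cite{Zem19b}. After setting all $V_i=1$, the map becomes the graph cobordism map of a graph with one trivalent vertex \cite[Theorem C]{Zem19a}. This is a left inverse of the free stabilization map, by the relation for a trivial strand \cite{Zem15}. It therefore takes the top generator to the top generator.
\end{proof}

\subsection{Deleting a vertex}
Fix components $L_1,\dots,L_n$ of a link, all different from $K$, and let $P$ be the polynomial ring in their variables. For a vertex $v$ of $[0,1]^n$, put $a_i=U_i$ if $v_i=0$ and $a_i=V_i$ if $v_i=1$. Let $I_v=(a_1,\dots,a_n)$, and consider the \v Cech complex
\[
\check C_v=\Big(\bigoplus_i a_i^{-1}P\longrightarrow\bigoplus_{i<j}(a_ia_j)^{-1}P\longrightarrow\cdots\Big).
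\]
The cone of $P\to\check C_v$ is a shift of the local cohomology module $H^n_{I_v}(P)$, each element of which is killed by a power of $I_v$. The next lemma says that $\check C_v$ can be approximated by adding an unknot. It is a geometric counterpart of the formula that expresses local cohomology as a colimit over the powers of an ideal.

\begin{lemma}\label{le:vertex}
For each vertex $v$ and each $\ell\geq1$ there are a complex $\Gamma$ over $P$ and a cycle $\gamma\in\Gamma$ with the following properties.
\begin{enumerate}
\item Let $\LL$ be any link containing $L_1,\dots,L_n$, and put $M=\CFL(\LL)$. There are a link $\LL'=\LL\cup u$ and a number $\sigma$ such that a shift $M'$ of $(\CFL(\LL')\otimes\N_u)_{A_u=\sigma}$ admits maps
\[
M\xrightarrow{\ \otimes\gamma\ }M\otimes_P\Gamma\longrightarrow M'\longrightarrow M\otimes_P\check C_v .
\]
They are linear over all the variables of $\LL$, and the maps $M\to M'$ and $M'\to M\otimes\check C_v$ are local.
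\item Let $B$ be a complex over $P$, and let $z\in H_*(B\otimes\check C_v)$. If $\ell$ is large, then $z\otimes\gamma$ lifts to $H_*(B\otimes\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After reversing some components, we may assume that $I_v=(U_1,\dots,U_n)$. Take the oriented boundary of an unknotted annulus, twisted so that its two components have linking number $+\ell$. Let $\mathbb G=u\cup G_1\cup\dots\cup G_n$ be the connected sum, along $u$, of $n$ copies of this link. The $G_i$ bound disjoint disks, and $u$ bounds a disk meeting each $G_i$ in $\ell$ points. Place $\mathbb G$ in a ball disjoint from $\LL$, and join $G_i$ to $L_i$ by bands missing all of these disks. Call the result $\LL'$. Deleting $u$ from $\LL'$ gives back $\LL$. Put
\[
\sigma=\frac{(n-2)\ell}{2},\qquad \Gamma=(\CFL(\mathbb G)\otimes\N_u)_{A_u=\sigma}.
\]
By \ref{L2}, the inclusion $U_u^{-1}R_u\subset\N_u$ induces a map $\rho\colon M\to M'$. We shift $M'$ so that $\rho$ is local. The same inclusion induces a map from the complex of the unlink $G_1\cup\dots\cup G_n$ to $\Gamma$, and we let $\gamma$ be the image of the generator. By \ref{L2} again,
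\begin{equation}\label{eq:gamma}
\gr_w(\gamma)=2\sigma-n\ell=-2\ell .
\end{equation}

(1) Treat the first band as a connected sum, and apply Lemma \ref{le:fusion} to the others. This gives the map $M\otimes\Gamma\to M'$, and its composite with $\otimes\gamma$ is nonzero on localized homology. The shifts in \ref{L2} depend only on the linking numbers of $u$, which are the same in $\mathbb G$ and in $\LL'$. Hence this composite has the same degree as $\rho$, and so it is local.

The cone of $\rho$ is the part of $\CFL(\LL')\otimes(V_u^{-1}R_u/R_u)$ with $A_u=\sigma$. Invert $U_i$ for one $i\leq n$. This deletes the $i$-th component, and the grading $\sigma$ becomes $\sigma+\ell/2=(n-1)\ell/2$. The disk bounded by $u$ meets the remaining link in $(n-1)\ell$ points. By \ref{L4}, no generator lies above this grading, so the cone becomes acyclic. Thus $\rho\otimes\check C_v$ is a quasi-isomorphism, and we obtain the local map $M'\to M'\otimes\check C_v\simeq M\otimes\check C_v$.

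(2) The boundary of the annulus is alternating and has signature $\pm1$, and its link Floer homology lies in total Alexander gradings $-1,0,1$. By \cite[Theorem 1.3]{OSlinks} and \ref{L3}, the complex $\CFL(\mathbb G)$ has a model whose generators satisfy $\gr_w\geq-2n$. Put $\hat U=U_uV_u$. The complex $\Gamma$ is free over $P[\hat U]$, with basis elements of the form $xU_u^aV_u^b$, where $x$ is such a generator and $\max(a,b)=0$. These also satisfy $\gr_w\geq-2n$. Comparing with \eqref{eq:gamma}, we find
\[
\gamma\in(U_1,\dots,U_n,\hat U)^{\ell-n}\,\Gamma .
\]
The obstruction to lifting $z$ is represented by a cycle $z'$ in $B\otimes H^n_{I_v}(P)$. It lies in the subcomplex $B'$ killed by $I_v^r$, for some $r$. Suppose that $\ell\geq n+2r$. Then $z'\otimes\gamma=\hat U^rz''$ for some $z''\in B'\otimes\Gamma$, and $z''$ is a cycle because $\hat U$ acts injectively. By \ref{L1}, $\hat U^rz''$ is homologous to $(U_1V_1)^rz''=0$. So the obstruction to lifting $z\otimes\gamma$ vanishes.
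\end{proof}

A subcomplex $Q\subset[0,1]^n$ is \emph{full} if it contains every face whose vertices lie in $Q$. For such a $Q$, put $\check C_Q=\bigotimes_{v\notin Q}\check C_v$.

\begin{corollary}\label{cor:carve}
Let $T$ be a finitely generated free complex over $R$. Suppose that
\[
T\approx\Big(\CFL(\LL)\otimes\check C_Q\otimes\bigotimes_j\N_{K_j}\Big)_s
\]
for some components $K_j\neq K$ of $\LL$. Then $T\approx\CFL(\LL')_{s'}$ for some link $\LL'$ and some $s'$.
\end{corollary}
\begin{proof}
Put $M=\CFL(\LL)\otimes\bigotimes_j\N_{K_j}$. The local map out of $T$ is a homogeneous class in $H_*(T^\vee\otimes_R M\otimes\check C_Q)$. Apply Lemma \ref{le:vertex}(2) to one vertex $v\notin Q$ at a time. This gives a class in the homology of $T^\vee\otimes M\otimes\bigotimes_v\Gamma_v$, whose localization is that of the original class tensored with the cycles $\gamma_v$. Now apply Lemma \ref{le:vertex}(1) for each $v$. We obtain a link with one new component $u_v$ for each $v\notin Q$. Let $M'$ be its complex, tensored with all the $\N_{u_v}$ and $\N_{K_j}$, in the gradings $A_{u_v}=\sigma_v$. Then we have local maps
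\[
T\to M'_s\to(M\otimes\check C_Q)_s\to T .
\]
Finally, Lemma \ref{le:torus} replaces each copy of $\N$ by a torus knot tied into the corresponding component.
\end{proof}

\subsection{Computation}
A functor $\mathcal F$ from the poset $\Z^2$ to chain complexes over $\F$ gives a complex $\bigoplus_{x,y}\mathcal F_{x,y}$ over $R$, with $U$ and $V$ acting by the structure maps. For instance, $C(E)$ arises from the functor whose value at $(x,y)$ is spanned by the cells of weight at most $(x,y)$. We use this language in the next proof.

\begin{proposition}\label{prop:link}
For every cellular complex $D$ there are a link $\LL$ and a grading $s$ such that $D^\vee\approx\CFL(\LL)_s$.
\end{proposition}

\begin{proof}
\emph{Step 1: a normal form.} Write $D=C(E)$ with $E\simeq S^{k-1}$. Let $\square=[0,1]^k$, with coordinates $h_1,\dots,h_k$, and let $\Sigma=\partial\square$. Let $X$ be the mapping cone of a homotopy equivalence $E\to\Sigma$. Give the cone on a cell the weight of that cell, and give $\Sigma$ a constant weight below all of these. After replacing the attaching maps by simplicial ones, $X$ is a contractible simplicial complex. The proper faces of $\square$ are subcomplexes of $X$, and the weights do not decrease from faces to cofaces. Up to shift, $D$ is the complex of the pair $(X,\Sigma)$, so
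\begin{equation}\label{eq:dual}
D^\vee_{x,y}\simeq C^*(X,Z_{x,y}\cup\Sigma).
\end{equation}
Here $Z_{x,y}$ is the subcomplex of simplices $e$ with $(-f(e),-g(e))\not\leq(x,y)$.

Choose $N$ larger than $|f|$ and $|g|$ everywhere, and put $c=2N$. Introduce variables $\mathsf U_j,\mathsf V_j$ for $1\leq j\leq k$, and assign to each simplex the monomial
\[
\mu(e)=U^{N-f(e)}V^{N-g(e)}\prod_j\mathsf U_j^{a_j(e)}\mathsf V_j^{b_j(e)} .
\]
Here $a_j(e)=2c$ if $e$ lies in the facet $h_j=0$, and $a_j(e)=0$ otherwise. The exponent $b_j(e)$ is defined in the same way from the facet $h_j=1$. If $e\subset e'$, then $\mu(e')$ divides $\mu(e)$.

\emph{Step 2: a subcomplex of a cube.} We take one coordinate for each vertex of $X$, and label it by $1$. For each variable $w$ we take coordinates $(w,1),(w,2),\dots$, up to the largest exponent that occurs, and label them by $w$. Let $n$ be the total number of coordinates and $w_i$ the label of the $i$-th one. To a face $\theta$ of $[0,1]^n$ assign the monomial $m_\theta$, the product of the labels of the coordinates that are not identically zero on $\theta$.

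A vertex of $[0,1]^n$ is a pair $(e,S)$, consisting of a set of vertices of $X$ and a set of coordinates $(w,i)$. Let $S_e$ be the set of $(w,i)$ such that $w^i$ divides $\mu(e)$. Let $Q$ be the full subcomplex spanned by the pairs $(e,S)$ in which $e$ is a nonempty simplex and $S\subset S_e$.

For a monomial ideal $J$, let $Q_J$ be the poset of faces $\theta$ of $Q$ with $m_\theta\in J$. Let $X_J$ be the subcomplex of simplices with $\mu(e)\in J$. Send a face with top vertex $(e,S)$ to $e$. This is an order-preserving map from $Q_J$ to the face poset of $X_J$, and we claim that it is a homotopy equivalence. Indeed, fix a simplex $e_0$ of $X_J$, and consider the union of the open faces in $Q_J$ that map to faces of $e_0$. Push the coordinates in $S_{e_0}$ to $1$, and then push the other coordinates $(w,i)$ to $0$. This retracts the union onto a cubical subdivision of $e_0$, which is contractible. The claim now follows from Quillen's fiber lemma \cite{Qui}. Thus
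\begin{equation}\label{eq:quillen}
C^*(Q_J)\simeq C^*(X_J),\quad\text{naturally in }J.
\end{equation}

\emph{Step 3: the link.} Start with an unlink $K\cup K_1\cup\dots\cup K_k$, where $K_j$ has variables $\mathsf U_j,\mathsf V_j$. Add an unknot $L_i$ for each coordinate. If $w_i=1$, then $L_i$ is split. Otherwise it is a meridian of the component to which $w_i$ belongs, oriented so that the Hopf link has complex $(V_i,w_i)$. Finally, tie $T_{2,4c+1}$ into each $K_j$. Call this link $\LL$. By \ref{L3} and \ref{L5}, its complex is the tensor product of $\mathcal A$, the ideals $(V_i,w_i)$, and the ideals $\m_{K_j}^{2c}$. Let $s$ be the grading of the element $1$ in these models, and put
\[
\mathcal F=\Big(\CFL(\LL)\otimes\check C_Q\otimes\bigotimes_j\N_{K_j}\Big)_s .
\]
By Corollary \ref{cor:carve}, it suffices to prove that $\mathcal F\approx D^\vee$.

Tensoring with $\check C_Q$ is the homotopy limit of the localizations at those sets of variables $U_i,V_i$ that meet every $I_v$ with $v\notin Q$. If a set contains both $U_i$ and $V_i$ for some $i$, then by \ref{L1} its localization is the full one, and it contributes nothing to $\mathcal F^+$. The remaining sets correspond to the faces $\theta$ of $Q$: we invert $V_i$ if the $i$-th coordinate is identically $0$ on $\theta$, and $U_i$ if it is identically $1$.

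In the grading $s$, the ideal $(V_i,w_i)$ is the free module generated by $w_i$. Inverting $U_i$ does not change it, while inverting $V_i$ gives the free module generated by $1$. So the $L_i$ together contribute the free module generated by $m_\theta$, and the maps between faces are the inclusions.

Next, the part of $\mathsf U^a\mathsf V^b\m^{2c}\otimes\N$ in Alexander grading zero is
\[
\hat U^{\alpha}\F[\hat U]\longrightarrow\hat U^a\F[\hat U]\oplus\hat U^b\F[\hat U],\qquad
\alpha=\max\Big\{a,\ b,\ c+\Big\lceil\frac{a+b}2\Big\rceil\Big\},
\]
where $\hat U=\mathsf U\mathsf V$ is identified with $UV$. This is the chain complex of an interval whose cells $0$, $(0,1)$, $1$ have weights $a$, $\alpha$, $b$. Hence the term of the homotopy limit at $\theta$ is $C_*(\square)$, where each face $\tau$ of $\square$ has a weight that is an increasing function of the exponents of $m_\theta$.

It follows that $\mathcal F^\infty_{x,y}\simeq C_*(\square)$. For fixed $\tau$, the monomials for which the weight of $\tau$ is not at most $(x,y)$ form an ideal $J$. By \eqref{eq:quillen} we obtain, after an overall shift,
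\begin{equation}\label{eq:plus}
\mathcal F^+_{x,y}\simeq\Tot_\tau C^*(X^\tau_{x,y}).
\end{equation}
The map from $C_*(\square)$ sends $\tau$ to the constant cochain on $X^\tau_{x,y}$. This subcomplex consists of the simplices $e$ with
\[
(\omega-f(e),\,\omega-g(e))\not\leq(x,y),\qquad\omega=\omega_1+\dots+\omega_k ,
\]
where $\omega_j$ depends on $e$ and on the $j$-th factor $\tau_j$ of $\tau$ as follows:
\[
\begin{array}{l|ccc}
&\tau_j=0&\tau_j=[0,1]&\tau_j=1\\\hline
e\text{ in the facet }h_j=0& c&c&-c\\
e\text{ in the facet }h_j=1& -c&c&c\\
\text{otherwise}&-c&0&-c
\end{array}
\]

\emph{Step 4: the comparison.} For now, restrict to the quadrant $x,y\geq-N$. Put $\Sigma_\tau=\tau$ for a proper face $\tau$, and $\Sigma_\square=X$. If $e\subset\Sigma_\tau$, then $\omega\geq0$, so $Z_{x,y}\cap\Sigma_\tau\subset X^\tau_{x,y}$. We claim that the natural maps
\begin{equation}\label{eq:zigzag}
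\Tot_\tau C^*(X^\tau_{x,y})\longrightarrow\Tot_\tau C^*(Z_{x,y}\cap\Sigma_\tau)\longleftarrow C^*(Z_{x,y},Z_{x,y}\cap\Sigma)[k]
\end{equation}
are quasi-isomorphisms. Filter by the dimension of $e$, and consider one simplex at a time.

If $e\not\subset\Sigma$, then every proper face $\tau$ has $\omega\leq-c$ and does not contribute. So the three complexes have the same term at $e$. If $e\subset\Sigma$, then all three terms are acyclic. For the first, an interval with weights $(c,c,-c)$ or $(-c,c,c)$ is filtered homotopy equivalent to a point of weight $-c$. Hence the weighted cube is equivalent to a complex in which every cell has $\omega\leq-c$. The second term is either zero or spanned by the faces $\tau\supset e$, and the latter is a tensor product with an acyclic factor. The third term is zero. This proves the claim.

At the corner $(-N,-N)$ we have $Z_{x,y}=X$. Every $\Sigma_\tau$ is contractible, so $C_*(\square)\to\mathcal F^+_{-N,-N}$ is a quasi-isomorphism. Therefore $\mathcal F_{x,y}$ is the fiber of $\mathcal F^+_{-N,-N}\to\mathcal F^+_{x,y}$. By \eqref{eq:dual}, \eqref{eq:plus} and \eqref{eq:zigzag}, the functors $\mathcal F$ and $D^\vee$ are quasi-isomorphic on the quadrant, up to a shift in degree.

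Finally, $D^\vee_{x,y}$ is acyclic whenever $x\leq-N$ or $y\leq-N$. Let $\mathcal F'$ agree with $\mathcal F$ on the quadrant and vanish elsewhere, and put $\mathcal F''_{x,y}=\mathcal F_{\max(x,-N),\max(y,-N)}$. Both are quasi-isomorphic to $D^\vee$, and the maps $\mathcal F'\to\mathcal F\to\mathcal F''$ are local. Hence $\mathcal F\approx D^\vee$.
\end{proof}

Symmetry has played no role so far. It now allows us to move the complex to the central Alexander grading.

\begin{lemma}\label{le:center}
Let $T$ be a knotlike complex that is locally equivalent to $\overline T$. If $T\approx\CFL(\LL)_s$, then $T\approx\CFL(\LL')_0$ for some link $\LL'$.
\end{lemma}
\begin{proof}
Let $s_K$ be the value of $A_K$ that corresponds to Alexander grading zero in $T$. Add a component $u$ with $\lk(u,L_i)=-2s_i$ for every component $L_i$ of $\LL$, including $K$. Then $0$ is an allowed multigrading of $M=\CFL(\LL\cup u)$.

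By \ref{L2}, the complex $(V_u^{-1}M)_0$ is locally equivalent to $T$ shifted by the same amount in both gradings. By conjugation symmetry, so is $(U_u^{-1}M)_0$, with the same shift. The two local maps out of $T$ agree in $M_0^\infty$, since by \ref{L1} there is only one nonzero map $T\to M^\infty_0$ in that degree. They therefore define a map from $T$ to $(M\otimes\check C)_0$, where $\check C$ is the fiber of $U_u^{-1}R_u\oplus V_u^{-1}R_u\to R_u^\infty$. This \v Cech complex is the colimit of the duals $(\m_u^r)^\vee$. So for large $r$ we have local maps
\[
T\to\big(M\otimes(\m_u^r)^\vee\big)_0\to(V_u^{-1}M)_0\to T .
\]
Tie the mirror of $T_{2,2r+1}$ into $u$ to obtain $\LL'$.
\end{proof}

\section{From links to homology spheres}\label{sec:surgery}

\subsection{Preliminaries on the link surgery formula}
For a knot $K$ in a rational homology sphere $Y$, we index $\CFK(Y,K,\s)$ so that setting $V=1$ gives $\operatorname{CF}^-(Y,\s)$. Setting $U=1$ then gives $\operatorname{CF}^-(Y,\s-\PD[K])$.

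Let $K\cup J\subset S^3$ be a link, and let $\Lambda$ be a nondegenerate framing matrix for $J$. We use the surgery formula of Manolescu--Ozsv\'ath \cite{MO}, in the graded form for sublinks given in \cite[Corollary 9.2 and Section 10]{Zem23}; see also \cite[Section 5]{BLZ}. It identifies $\CFK(S^3_\Lambda(J),K)$, after completion, with a complex $\mathcal C$ built from pieces $\mathcal C_\epsilon(s)$. Here $\epsilon\in\{0,1\}^J$, the index $s$ runs over the Alexander gradings of $J$, and the differential does not decrease $\epsilon$. We need the following properties.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The piece $\mathcal C_\epsilon(s)$ is obtained from $\CFL(K\cup J)$ by inverting the $V_i$ with $\epsilon_i=1$ and taking Alexander grading $s$. Its two gradings are shifted by amounts $s^T\Lambda^{-1}s+O(|s|)$ that depend only on $\epsilon$, $s$, and the framings and linking numbers.
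\item\label{S2} Suppose that $J=L\cup L'$, that surgery on $L$ is a rational homology sphere $Y$, and that $W$ is the cobordism from $Y$ given by $L'$. The subcomplex on which $\epsilon=1$ along $L'$ has one summand $B_\t$ for each $\t\in\operatorname{Spin}^c(W)$. This summand is $\CFK(Y,K,\t|_Y)$, shifted by the degree of the cobordism map of $(W,K\times[0,1],\t)$.
\item\label{S3} If the diagonal entries of $\Lambda$ are large and $s=0$ is allowed, then truncation as in \cite[Section 12]{MO} identifies $\CFL(K\cup J)_0$, up to shift, with $\CFK(S^3_\Lambda(J),K,\s_0)$. Here $c_1(\s_0)=\PD[K]$.
\end{enumerate}

If $\Lambda$ is negative definite, then each bigrading of $\mathcal C$ is finite dimensional, so we can ignore the completion. Suppose that $W$ is negative definite and that $K\times[0,1]$ is dual to $\kappa'\in H^2(W)$. By \cite[Theorem 1.4]{Zem19b}, the degree in \ref{S2} is
\begin{equation}\label{eq:degree}
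\tfrac14\big(c_1(\t)^2+b_2(W),\ (c_1(\t)-2\kappa')^2+b_2(W)\big).
\end{equation}
In this case the cobordism map is local, as one sees by setting $V=1$ \cite{OSabs}.

\subsection{Lattices without short vectors}

\begin{lemma}\label{le:lattice}
Let $(A,\lambda)$ be a linking form on a group of odd order, and let $m>0$. There is an even positive definite lattice with discriminant form $(A,\lambda)$ whose dual lattice has no nonzero vector of square less than $m$.
\end{lemma}
\begin{proof}
By \cite[Corollary 1.10.2]{Nik}, some even positive definite lattice $\Lambda_0$ has discriminant form $(A,\lambda)$. Fix a basis of $\Lambda_0^*$, and let $\delta>0$ be the smallest eigenvalue of its Gram matrix. By the Conway--Thompson theorem \cite[Chapter II, Theorem 9.5]{MH}, there is a positive definite unimodular lattice $\Lambda_1$ of rank $4r+1$, for some $r$, with no nonzero vector of square less than $m/\delta$. The lattice $\Lambda_0\otimes\Lambda_1$ is even, and its dual $\Lambda_0^*\otimes\Lambda_1$ has no nonzero vector of square less than $m$.

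For an odd prime $p$, unimodular forms over $\Z_p$ are classified by rank and determinant. So $\Lambda_1\otimes\Z_p$ is the sum of $\langle1\rangle$ and $2r$ hyperbolic planes. The discriminant form of $\Lambda_0\otimes\Lambda_1$ is therefore the sum of $(A,\lambda)$ and a form with a metabolizer. Pass to the overlattice determined by this metabolizer. It is even because the index is odd, and its discriminant form is $(A,\lambda)$. Its dual is contained in $\Lambda_0^*\otimes\Lambda_1$.
\end{proof}

\subsection{Selecting a spin$^c$ structure}

\begin{proposition}\label{prop:select}
Let $K\cup L\subset S^3$ be a link, and let $G$ be a negative definite framing matrix for $L$ with odd determinant. Put $Y=S^3_G(L)$, and let $\s_0$ be the spin$^c$ structure with $c_1(\s_0)=\PD[K]$. Then there is a knot $K$ in an integer homology sphere $Y_1$ with
\[
\CFK(Y_1,K)\approx\CFK(Y,K,\s_0).
\]
\end{proposition}

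\begin{proof}
Put $T=\CFK(Y,K,\s_0)$, and identify $T^+$ with $T^\infty/T$. This module vanishes in every bigrading both of whose coordinates lie below those of all generators of $T$. Call a complex \emph{deep} if it is homotopy equivalent to a free complex with a basis in such bigradings. Every grading-preserving map from a deep complex to $T^+$ is null-homotopic.

\emph{The lattice.} Regard $G$ as a lattice with one basis vector $u_i$ for each component $L_i$ of $L$. Adjoin a vector $\kappa$ with $\kappa\cdot u_i=\lk(K,L_i)$ and $\kappa^2$ very negative, and call the resulting lattice $G_1$. Since $\det G$ is odd, we can choose the parity of $\kappa^2$ so that $\det G_1$ is odd. Let $\kappa'$ be the projection of $\kappa$ orthogonal to $G$, and put $q=-\kappa'^2$. We may take $q$ as large as we like.

By Lemma \ref{le:lattice}, there is an even negative definite lattice $G_2$ whose discriminant form is opposite to that of $G_1$, such that $|x^2|\geq m$ for all nonzero $x\in G_2^*$. Here $m$ is as large as we like. Gluing $G_1$ to $G_2$ gives a negative definite unimodular lattice $\Lambda$. It contains $G_1$ as a primitive sublattice, and $G_1\oplus G_2$ with odd index.

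Extend the $u_i$ to a basis of $\Lambda$. Choose a framed link $L'$ so that $L\cup L'$ has linking matrix $\Lambda$ in this basis, and so that $K$ links the component corresponding to $u$ exactly $\kappa\cdot u$ times. Tie $T_{2,2r+1}$ into every component of $L'$, where $r$ will be chosen last. Let $Y_1$ be the resulting homology sphere, and let $W$ be the cobordism from $Y$ to $Y_1$.

We have $H_1(W)=0$ and $H_2(W)=G^\perp\subset\Lambda$. The group $H^2(W)$ is the orthogonal projection of $\Lambda$ to $G^\perp\otimes\mathbb Q$, and $K\times[0,1]$ is dual to $\kappa'$. Over the $2$-adic integers, $G^\perp$ is the orthogonal sum of $\langle\kappa'\rangle$ and the even lattice $G_2$. So $\kappa'$ is characteristic. Let $\t_0$ be the spin$^c$ structure with $c_1(\t_0)=\kappa'$. It restricts to $\s_0$.

Regrade the surgery complex $\mathcal C$ of $(Y_1,K)$ so that $B_{\t_0}=T$. The cobordism map of $\t_0$ is a local map $T\to\mathcal C$. It identifies $\mathcal C^\infty$ with $T^\infty$. To get a local map $\mathcal C\to T$, we must show that the composite
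\[
\psi\colon\mathcal C\to\mathcal C^\infty\simeq T^\infty\to T^+
\]
is null-homotopic.

\emph{The summands $B_\t$.} Every $\t$ has $c_1(\t)=(2t+1)\kappa'+2x$ with $t\in\mathbb Q$ and $x\in G_2^*$. If $x=0$, then $t\in\Z$, because $G_1$ is primitive. By \eqref{eq:degree}, $B_\t$ is $\CFK(Y,K,\t|_Y)$ shifted by
\[
-\big(t(t+1)q+|x^2|,\ \ t(t-1)q+|x^2|\big).
\]
Only finitely many complexes $\CFK(Y,K,\s)$ occur, and they do not depend on our choices. Choose $q$ large, and then $m$ much larger. Then $B_\t$ is deep unless $x=0$ and $t\in\{-1,0,1\}$.

In each of the three remaining cases there is a local map $B_\t\to T$. For $t=0$ this is the identity. For $t=-1$, the shift is $(0,-2q)$ and $\t|_Y=\overline{\s}_0$. Since $d(Y,\overline{\s}_0)=d(Y,\s_0)$, the towers of $V^{-1}B_\t$ and $V^{-1}T$ have the same first grading. These are complexes over the graded principal ideal domain $V^{-1}R$, so there is a local map $B_\t\to V^{-1}T$. For large $q$, the generators of $B_\t$ have very negative second grading, and so this map lands in $T$. The case $t=1$ is the same, with $U$ and $V$ exchanged.

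There is at most one nonzero grading-preserving map $B_\t\to T^\infty$, and in these three cases we have lifted it to $T$. Thus $\psi$ is null-homotopic on $\mathbb B=\bigoplus_\t B_\t$.

\emph{The other pieces.} Suppose that $\epsilon_j=0$ for some component $L'_j$ of $L'$. We claim that $\mathcal C_\epsilon(s)$ is deep for all $s$, once $r$ is large. By \ref{L3}, the link complex is the tensor product of a fixed finitely generated complex with one staircase for each component of $L'$. A generator $y$ of the staircase of $T_{2,2r+1}$ satisfies $\gr_w(y)=A(y)-r\leq0$.

Consider a basis element of $\mathcal C_\epsilon(s)$ over $R$. Let $y$ be its factor from the $j$-th staircase, and let $U_j^aV_j^b$ be its factor in the $j$-th variables. Since $a,b\geq0$, we have $A(y)-a\leq s_j+O(1)$. So before the shift in \ref{S1}, both gradings of this element are at most
\[
\min(0,\ s_j-r)+O(1),
\]
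where the constant does not depend on $r$ or $s$. The shift in \ref{S1} does not depend on $r$, and it tends to $-\infty$ as $|s|\to\infty$. Thus all but finitely many pieces are deep for every $r$, and the rest become deep when $r$ is large. This proves the claim.

The quotient $\mathcal C/\mathbb B$ therefore has a finite filtration by deep complexes, so every map from it to $T^+$ is null-homotopic. Since $\psi$ is null-homotopic on $\mathbb B$, it factors through this quotient, and hence is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cell}]
By Proposition \ref{prop:link} and Lemma \ref{le:center}, we have $D^\vee\approx\CFL(K\cup L)_0$ for some link $K\cup L$. Choose large framings on $L$. By choosing their parities one at a time, we can make the determinant odd. By \ref{S3}, the complex of $K$ in the spin$^c$ structure $\s_0$ is locally equivalent to a shift of $D^\vee$. Take the mirror image and apply Proposition \ref{prop:select}. This gives a knot $K$ in a homology sphere $Y_1$ with $\CFK(Y_1,K)\approx D$.

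As in \cite{HLL}, let $Y=Y_1\#-Y_1$, which bounds a homology ball. The complex of the unknot in $-Y_1$ is locally equivalent to a shift of $R$, so $\CFK(Y,K)\approx D$. Both complexes are normalized, so the shift is zero.
\end{proof}

\section{Standard complexes}\label{sec:standard}

\subsection{Preliminaries on the ring $\X$}
Let $\RU\subset R^\infty$ be spanned by the monomials $U^iV^j$ with $j>0$, or with $j=0$ and $i\geq0$. Define $\RV$ by exchanging the variables. Each of these rings has a maximal homogeneous ideal with quotient $\F$. The ring $\X$ is the fiber product $\RU\times_\F\RV$, and $R$ maps to it diagonally. So a map of free $\X$-complexes is a pair of maps, over $\RU$ and over $\RV$, that agree modulo the maximal ideals.

A standard complex $S$ has a basis $x_0,\dots,x_{2n}$ in which consecutive elements are joined by one arrow. The arrows are labeled alternately by nonunit monomials of $\RU$ and of $\RV$. One end of this path meets no $\RU$-arrow and generates the localized homology over $\RU$. The other end does the same over $\RV$. If $S$ is symmetric, the symmetry reverses the path.

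By \cite[Section 7]{DHST2}, $C\otimes\X$ is locally equivalent to a unique standard complex $S$, and every local self-map of $S$ is an isomorphism. So $S$ is a direct summand of $C\otimes\X$, and we give it the induced bigrading. The homomorphism $\varphi_{i,j}$ is a signed count of the $\RU$-arrows of $S$ labeled $U^iV^j$. It is additive under tensor products \cite[Section 8]{DHST2}.

\subsection{Cellular lifts}
A complex over $\F$ need not come from a space in a way that respects two filtrations. However, a map out of a standard complex is described by finitely many homology classes, and we can represent these by homotopy classes.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $S$ be symmetric and a direct summand of $C\otimes\X$. Let $\mathcal C$ be the part of $C^\infty$ in Alexander grading zero, with its Maslov grading. It is filtered by the subcomplexes $\mathcal C_p=\mathcal C\cap U^{-p_1}V^{-p_2}C$ for $p\in\Z^2$, and $H_0(\mathcal C)=\F$.

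Assign degrees $d(x)\in\Z$ to the generators of $S$ so that $d(x_0)=0$ and every arrow lowers $d$ by one. Since $S$ is symmetric, $d(x_{2n})=0$ as well. Define $p(x)\in\Z^2$ by $\gr x=(d(x),d(x))-2p(x)$. An arrow from $x$ to $y$ then has label $U^iV^j$, where $(i,j)=p(x)-p(y)$.

\emph{Systems.} For a bifiltered complex $\mathcal B$ and a downward closed set $\Omega\subset\Z^2$, let $\mathcal B(\Omega)$ be the sum of the $\mathcal B_p$ with $p\in\Omega$. Put
\[
\Omega_U(p)=\{p'\in\Z^2: U^{p_1-p'_1}V^{p_2-p'_2}\in\RU\},
\]
and define $\Omega_V(p)$ similarly. The quotient $\gr_p\mathcal B=\mathcal B(\Omega_U(p))/\mathcal B(\Omega_U(p)\setminus p)$ is canonically the same as its analogue for $V$. An \emph{$S$-system} in $\mathcal B$ consists of the following classes, together with the analogues of (b) and (c) for $V$:
\begin{enumerate}[label=(\alph*)]
\item for each generator $x$, a class $\xi_x\in H_{d(x)}(\gr_{p(x)}\mathcal B)$;
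\item for each $\RU$-arrow from $x$ to $y$, a class in the homology of the quotient $\mathcal B(\Omega_U(p(x)))/\mathcal B(\Omega_U(p(y)))$ that projects to $\xi_x$ and whose boundary projects to $\xi_y$;
\item for the generator $x$ that meets no $\RU$-arrow, a class in $H_0(\mathcal B(\Omega_U(p(x))))$ that projects to $\xi_x$ and is nonzero in $H_0(\mathcal B)$.
\end{enumerate}
The inclusion $S\to C\otimes\X$ gives an $S$-system in $\mathcal C$.

Conversely, let $E\simeq S^k$ be as in Definition \ref{def:cell}. An $S$-system in its reduced cellular chain complex, with degrees lowered by $k$, gives a local map $S\to C(E)\otimes\X$. To see this, choose chains representing the classes in (b) and (c). Send the sources of the arrows and the end generator to these chains, and send the targets to their boundaries. This defines chain maps over $\RU$ and over $\RV$. Modulo the maximal ideals, their values on each generator are homologous. The differential of $S$ vanishes modulo these ideals, so a homotopy of one of the maps makes the values equal.

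\emph{A cell complex.} Write $H\mathcal C$ for the Eilenberg--MacLane spectrum of a chain complex, and $\mathbb S$ for the sphere spectrum. Let $\mathbb S\to H\mathcal C$ represent the generator of $H_0(\mathcal C)$. Define a diagram of spectra on $\Z^2$ by the homotopy pullbacks
\[
\mathcal E_p=H\mathcal C_p\times_{H\mathcal C}\mathbb S .
\]
Let $\mathcal E(\Omega)$ be its homotopy colimit over $\Omega$. A nonempty downward closed subset of $\Z^2$ is contractible, so $\mathcal E(\Omega)=H\mathcal C(\Omega)\times_{H\mathcal C}\mathbb S$. In particular, for nonempty $\Omega'\subset\Omega$,
\[
\pi_*\big(\mathcal E(\Omega)/\mathcal E(\Omega')\big)=H_*\big(\mathcal C(\Omega)/\mathcal C(\Omega')\big).
\]
Thus the $S$-system in $\mathcal C$ lifts to a system of homotopy classes in $\mathcal E$, in which the classes (c) map to $1\in\pi_0(\mathbb S)$.

The diagram $\mathcal E$ is a filtered colimit of finite cell spectra with weights in $\Z^2$. The system involves finitely many classes and relations, so it lifts along some map $E'\to\mathcal E$ from such a finite spectrum. Let $E$ be the mapping cylinder of $E'\to\mathbb S$, with every new cell given weight $(N,N)$. The connectivity of $\mathcal E_{(N,N)}\to\mathbb S$ tends to infinity with $N$. So for large $N$, the map $E'\to\mathcal E$ extends over $E$. After enough suspensions, $E$ is a finite CW complex as in Definition \ref{def:cell}.

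The map $E\to\mathcal E\to H\mathcal C$ induces a filtered map on cellular chains, and hence a local map $C(E)\to C$. The Hurewicz homomorphism turns our homotopy classes into an $S$-system in the chains of $E$. We therefore have local maps
\[
S\to C(E)\otimes\X\to C\otimes\X\to S .
\]

\emph{Symmetry.} Let $\overline E$ be $E$ with the two weights exchanged. Attach a $(k+1)$-cell of weight $(N',N')$ to $E\vee\overline E$, along the difference of the two copies of a homotopy equivalence $S^k\to E$. The result is homotopy equivalent to $S^k$, and its complex $D$ satisfies $D\cong\overline D$. Inclusion gives a local map $S\to D\otimes\X$.

In the other direction, we have local maps $C(E)\otimes\X\to S$ and $C(\overline E)\otimes\X\to\overline S\cong S$. Their sum takes the boundary of the new cell to a class that is torsion over both $\RU$ and $\RV$. Increasing $N'$ multiplies this class by a power of $UV$, so it vanishes for large $N'$. The two maps then extend to a local map $D\otimes\X\to S$. All these maps preserve gradings, so $D$ is normalized.
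\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The standard complex of a knot lifts to $R$ by definition, and it is symmetric by \cite{DHST2}. The converse follows from Theorems \ref{thm:alg} and \ref{thm:cell}.
\end{proof}

\subsection{The image of the $\varphi_{i,j}$}

\begin{lemma}\label{le:vanish}
A standard complex that lifts to $R$ has no $\RU$-arrow labeled $U^iV$ with $i\leq0$.
\end{lemma}
\begin{proof}
Let $S$ be a direct summand of $C\otimes\X$. We may assume that the differential of $C$ vanishes modulo $\m$. Suppose that $\partial x=U^iVy$ over $\RU$. Let $\xi\in C\otimes\RU$ be the image of $x$. Let $\eta\colon C\otimes\RU\to\RU$ be the projection to $S$ followed by the coefficient of $y$. Expand in powers of $V$:
\[
\xi=\xi_0+V\xi_1+\cdots,\qquad\eta=\eta_0+V\eta_1+\cdots,\qquad\partial=\partial_0+V\partial_1+\cdots.
\]
The terms $\xi_0$, $\eta_0$, $\partial_0$ and $\partial_1$ have coefficients in $\F[U]$, and we have $\partial_0\xi_0=0$ and $\eta_0\partial_0=0$. The coefficient of $V$ in the equation $\eta\partial\xi=U^iV$ therefore reads $\eta_0\partial_1\xi_0=U^i$. So $i\geq0$.

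If $i=0$, then $\eta_0\partial_1\xi_0=1$. Over $\RV$, the differential is $V\partial_1|_{U=0}$ modulo $V^2\RV$. Hence $x$ and $y$ are also joined by an $\RV$-arrow, which is impossible in a standard complex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phi}]
The vanishing statement is Lemma \ref{le:vanish}. For the rest, we apply Theorem \ref{thm:cell} to weighted paths. We list the weights of the cells in order, as $w_0,e_1,w_1,\dots$, where the $w$'s are vertices and the $e$'s are edges. Let $\varphi$ be the vector of all the $\varphi_{i,j}$, and let $\delta_{i,j}$ be the standard basis vectors.

For $i\geq1$, the path
\[
(0,i),\quad(i,i),\quad(i,0)
\]
is symmetric and has $\varphi=\pm\delta_{i,0}$.

For $i,j\geq1$, take the symmetric path
\[
(0,i+1),\quad(i,i+j+1),\quad(i,i),\quad(i+j+1,i),\quad(i+1,0).
\]
Over $\RU$ we have
\[
\partial e_1=U^iV^j\,(w_0+U^{-i}Vw_1),\qquad\partial e_2=U^{j+1}(w_1+U^{-1}V^iw_2).
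\]
The changes of basis that appear here are trivial modulo the maximal ideal, so they combine with their conjugates over $\RV$. We obtain a standard complex with generators $w_2,e_2,w_1,e_1,w_0$, and $\varphi=\pm\delta_{i,j}\pm\delta_{j+1,0}$.

For $i\leq0$ and $j\geq2$, put $p=1-i$. Let $D$ be the complex of the path
\[
(p,1),\quad(p,2),\quad(0,2),\quad(1,j+1),\quad(1,0).
\]
Over $\RU$ we have
\begin{align*}
\partial e_1&=U^p(w_1+U^{-p}Vw_0),\\
\partial(e_2+U^iV^{j-1}e_1)&=U^iV^j(w_0+U^{-i}Vw_2),
\end{align*}
and over $\RV$ we have
\[
\partial e_1=V(w_0+U^pV^{-1}w_1),\qquad\partial e_2=V^{j+1}(w_2+UV^{-2}w_1).
\]
So $D\otimes\X$ is a standard complex with generators $w_2,e_2,w_0,e_1,w_1$. The complex $D\otimes\overline D$ is symmetric, and it is cellular, since it comes from a smash product. By additivity, it has
\[
\varphi=\pm\delta_{i,j}\pm\delta_{p,0}\pm\delta_{1,0}\pm\delta_{j+1,0}.
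\]
These three families generate the direct sum over all the remaining indices.
\end{proof}

\end{document}
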